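# A short proof that Fourier integral operators preserve isotropic semiclassical functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Guillemin, Uribe and Wang on the action of cleanly composing Fourier integral operators on isotropic semiclassical functions. All the analysis is in one lemma, proved by Taylor's formula and integration by parts. The same lemma gives their integral representation theorem. The proof also improves the order in the composition theorem. We show by example that a constant rank premise, implicit in the original statement, cannot be omitted, and we prove a version that holds without it.

## 1. Introduction

### Previous results

Guillemin, Uribe and Wang [1] attached classes $I^r(Y,\Sigma)$ of $\hbar$-dependent functions to an isotropic submanifold $\Sigma\subset T^*Y$. They are the semiclassical counterparts of the Hermite distributions of Boutet de Monvel and Guillemin [3]. Definitions are recalled in §2.

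Put $n=\dim X$ and $m=\dim Y$. Let $\Gamma\subset T^*X\times(T^*Y)^-$ be a canonical relation that meets $T^*X\times\Sigma$ *cleanly*. This means that
$$C=\Gamma\cap(T^*X\times\Sigma)$$
is a manifold whose tangent spaces are the intersections of the two tangent spaces. The excess of the intersection is
$$e=\dim C+m-n-\dim\Sigma .$$
Let $\rho:C\to T^*X$ be the projection, so that $\rho(C)=\Gamma(\Sigma)$. The main theorem of [2], Theorem 1.1 there, asserts that a Fourier integral operator (FIO) $F$ of order zero associated with $\Gamma$ satisfies
$$F\,I^r(Y,\Sigma)\subset I^{r+(m-n-e)/2}(X,\Gamma(\Sigma)).\tag{1}$$

The only earlier proof I know is that of [2]. It starts from the invariance of the model class, proved in [1, §2.3] by factoring canonical transformations into four types. It then frames $\Sigma$ by a Lagrangian, constructs and composes phase functions for framed isotropics, and puts them in normal form. This yields an integral representation [2, Theorem 1.2]. Finally it adapts the phase of $F$ and separates the excess variables.

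### Results

In §2 we define the space $W^r(\rho)$ of superpositions of coherent states centred at the points $\rho(c)$, $c\in C$.

**Theorem 1.** *Let $\Upsilon\in I^r(Y,\Sigma)$, and let $F$ be an FIO of order zero whose canonical relation $\Gamma$ meets $T^*X\times\Sigma$ cleanly.*

*(a) In each coordinate chart of $X$, we have $F\Upsilon\in W^{r+(m-n)/2}(\rho)$.*

*(b) Suppose that $\rho$ has constant rank, so that it parametrizes $\Gamma(\Sigma)$ as an immersed submanifold. Let $d$ be the dimension of its fibres. Then $\Gamma(\Sigma)$ is isotropic, $d\le e$, and*
$$F\Upsilon\in I^{r+(m-n-d)/2}(X,\Gamma(\Sigma))\subset I^{r+(m-n-e)/2}(X,\Gamma(\Sigma)).$$
*The rank is automatically constant if $e=0$ or if $\Sigma$ is Lagrangian.*

The premise of (b) needs comment. In [2, §3.1], the right side of (1) is given a meaning by the assertion that cleanness makes $\Gamma(\Sigma)$ an immersed submanifold. For isotropic $\Sigma$, cleanness does not imply this. **With cleanness as its only hypothesis, (1) is false**, even when the set $\Gamma(\Sigma)$ happens to be a submanifold (§6). Part (b) is the theorem of [2] with its implicit premise stated, and with a better order. Part (a) assumes cleanness only.

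The following are new:

- the proof, which uses no result of [1], [2] or [3], no framings, no normal form for phases and no stationary phase expansion;
- part (a), the replacement of $e$ by $d$, and the counterexample;
- a short proof of the integral representation theorem, in which the phase function can be prescribed (§5).

Writing such states as integrals of wave packets is an old idea. It appears in work of Karasev [7], in the Maslov–Shvedov treatment of the complex germ (see [8]), and in Paul–Uribe [9]. Córdoba and Fefferman [10] studied FIOs through wave packets, and Ioos [11] treats clean intersections of isotropic states in geometric quantization. Superpositions also appear in [2, §5], where (1) is used to show that they are isotropic functions. We argue in the opposite direction.

## 2. Definitions

Write $\varepsilon=\sqrt\hbar\in(0,1]$ and $\langle w\rangle=(1+|w|^2)^{1/2}$. We work modulo *negligible* functions, those that are $O(\hbar^\infty)$ with all derivatives, locally uniformly. As in [2], the statements are microlocal. We therefore take functions and operators to be microlocalized to compact sets, so that all sums are finite.

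**Amplitudes.** An *amplitude* on $M\times\mathbb R^L$ is a smooth function $a(\mu,w,\varepsilon)$ with two properties:

- it vanishes for $\mu$ outside a compact subset of $M$;
- all its derivatives, including those in $\varepsilon$, are uniformly $O(\langle w\rangle^{-\nu})$ for every $\nu$.

By Taylor's formula and Borel's lemma, these are, modulo $O(\hbar^\infty)$, the functions with an expansion in powers of $\hbar^{1/2}$ and Schwartz coefficients used in [1, 2].

**FIOs.** An FIO of order zero associated with $\Gamma$ is a sum of operators
$$F\Psi(x)=\varepsilon^{-n-N}\int e^{if(x,y,\theta)/\hbar}A(x,y,\theta,\hbar)\,\Psi(y)\,dy\,d\theta,\qquad\theta\in\mathbb R^N.\tag{2}$$
This is the normalization of [2] and [4]. The function $A$ is compactly supported and smooth up to $\hbar=0$. The real phase $f$ is nondegenerate: $0$ is a regular value of $f_\theta$, and $(x,y,\theta)\mapsto(x,f_x;y,-f_y)$ maps $\{f_\theta=0\}$ diffeomorphically onto an open subset of $\Gamma$.

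**Isotropic functions.** Split $x=(x',x'')\in\mathbb R^k\times\mathbb R^{n-k}$ and put $\Sigma_0=\{x''=0,\ \xi=0\}$. A *model function* of order $r$ is a function
$$\hbar^r\varphi(x',x''/\varepsilon,\varepsilon),\qquad\varphi\text{ an amplitude}.$$
The space $I^r(X,\Sigma)$ consists of the sums of functions $T\Upsilon_0$. Here $\Upsilon_0$ is a model function of order $r$, and $T$ is an FIO of order zero associated with a local canonical transformation taking $\Sigma_0$ onto an open subset of $\Sigma$ [1, Definition 3.1]. If $\Sigma$ is immersed, one sums over its embedded sheets. Clearly $I^{r+1/2}\subset I^r$.

A constant can be added to any phase, so each summand may carry a factor $e^{i\gamma/\hbar}$ with $\gamma\in\mathbb R$. The remark at the end of §5 keeps track of these constants.

The form (2) is preserved by cutoffs and by changes of coordinates in $x$ and $y$. We may therefore assume from now on that $X=\mathbb R^n$ and $Y=\mathbb R^m$.

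**Superpositions.** Let $\lambda=(q,p):M\to T^*\mathbb R^n$ be a smooth map, not necessarily an immersion. The space $W^r(\lambda)$ consists of the sums of functions
$$\hbar^r\varepsilon^{-\dim M}\int_M e^{i[S(\mu)+p(\mu)\cdot(x-q(\mu))]/\hbar}\;a\Big(\mu,\frac{x-q(\mu)}{\varepsilon},\varepsilon\Big)\,d\mu.\tag{3}$$
Here $a$ is an amplitude supported in a connected chart of $M$, on which the real *action* $S$ satisfies $dS=p\cdot dq$. If $\lambda$ is the inclusion of a submanifold $\Sigma$, we write $W^r(\Sigma)$.

The integrand in (3) decays rapidly away from $q(\mu)$ on the scale $\varepsilon$, and its semiclassical Fourier transform does the same away from $p(\mu)$. So (3) is microlocalized on the set of centres $\lambda(\mu)$, with $\mu$ in the support of $a$.

**Two standard facts.** We use the following facts about canonical transformations. They already underlie the definition of $I^r$.

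**(D)** Near any of its points, a $k$-dimensional isotropic submanifold is the image of $\Sigma_0$ under a local canonical transformation [5, §21.2].

**(E)** A local canonical transformation $\kappa$ is quantized near any point by an FIO $T$ of order zero with nonvanishing leading amplitude. Any such $T$ has a microlocal inverse $T'$. This is an FIO of order zero associated with $\kappa^{-1}$, such that $TT'$ is a pseudodifferential operator equal to the identity microlocally near the image point ([4, Chapter 8], [6, Chapter 11]).

## 3. The lemma

**Lemma 2.** *Let $\Omega\subset\mathbb R^n\times\mathbb R^N$ be open, with points $z=(x,s)$. Let $\Phi:\Omega\to\mathbb R$ and $u:\Omega\to\mathbb R^L$ be smooth, and put $g=(u,\Phi_s)$. Suppose that $C=g^{-1}(0)$ is a submanifold, with $T_cC=\ker dg_c$ for all $c\in C$. Then, for every amplitude $a$ on $\Omega\times\mathbb R^L$, the function*
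$$J(x)=\varepsilon^{-N}\int e^{i\Phi(z)/\hbar}\,a\big(z,u(z)/\varepsilon,\varepsilon\big)\,ds$$
*belongs to $W^0(\lambda)$, where $\lambda=(q,p)=(x,\Phi_x)|_C$. Its action is $S=\Phi|_C$.*

*Proof.* Since $\Phi_s=0$ on $C$, we have $dS=p\cdot dq$.

**Localization.** By a partition of unity, we may suppose that $a$ is supported in a small neighbourhood of one point $z_0$. If $u(z_0)\ne0$, then $J$ is negligible by the decay of $a$. If $\Phi_s(z_0)\neq0$, then $J$ is negligible because each integration by parts in $s$ gains a factor $\hbar/\varepsilon=\varepsilon$.

So let $z_0\in C$, and put $k=\dim C$. Choose a linear map $P:\mathbb R^{n+N}\to\mathbb R^k$ that is injective on $T_{z_0}C$. By hypothesis, $(P,g)$ has injective differential at $z_0$. Hence there is a ball $B\Subset\Omega$ about $z_0$ such that $P$ is a chart on $C\cap B$ and
$$|z-c|\le K\big(|P(z-c)|+|u(z)|+|\Phi_s(z)|\big),\qquad z\in B,\ c\in C\cap B.\tag{4}$$

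Let $dc$ be Lebesgue measure in this chart, and choose $\chi\in C_c^\infty(\mathbb R^k)$ with integral $1$, supported near $0$. If the supports of $a$ and $\chi$ are small enough, then for $z$ in the support of $a$,
$$1=\varepsilon^{-k}\int_{C\cap B}\chi\big(P(z-c)/\varepsilon\big)\,dc,$$
and only a fixed compact set of points $c$ contributes. Insert this identity in $J$ and exchange the integrals.

**Rescaling.** For fixed $c$, write $z=c+\varepsilon Z$ with $Z=(v,\sigma)$. Thus $v=(x-q(c))/\varepsilon$ and $ds=\varepsilon^Nd\sigma$. Since $g(c)=0$, Taylor's formula gives
$$\Phi(z)=S(c)+p(c)\cdot(x-q(c))+\hbar R,\qquad u(z)=\varepsilon U,$$
where
$$R=\int_0^1(1-t)\,\Phi''(c+t\varepsilon Z)(Z,Z)\,dt,\qquad U=\int_0^1u'(c+t\varepsilon Z)Z\,dt.\tag{5}$$
Therefore $J$ is exactly of the form (3), with $M=C$, $r=0$, and $a$ replaced by
$$b(c,v,\varepsilon)=\int e^{iR}\,\chi(PZ)\,a(c+\varepsilon Z,U,\varepsilon)\,d\sigma .$$
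It remains to show that $b$ is an amplitude. For each $\varepsilon>0$ the integrand has compact support, so we may differentiate under the integral and integrate by parts.

**Estimates.** Put $G=\nabla_\sigma R=\Phi_s(z)/\varepsilon$. On the support of the integrand, $PZ$ is bounded. Dividing (4) by $\varepsilon$ therefore gives
$$\langle Z\rangle\le K'\langle U\rangle\langle G\rangle.\tag{6}$$
On the same set we have the following bounds, uniformly in $\varepsilon$.

1. All $\sigma$-derivatives of $U$ and $G$ of positive order are bounded, because $(U,G)=g(c+\varepsilon Z)/\varepsilon$.
2. If $D$ is a derivative of order $j$ in $(c,v,\varepsilon)$, then $\partial_\sigma^\alpha DR$ and $\partial_\sigma^\alpha DU$ are $O(\langle Z\rangle^{j+2})$ for every $\alpha$. This follows from (5).

Fix such a $D$. By the chain rule, these bounds and the decay of $a$,
$$Db=\int e^{iR}A_D\,d\sigma,\qquad \partial^\alpha_\sigma A_D=O\big(\langle Z\rangle^{3j}\langle U\rangle^{-\nu}\big)\quad\text{for all }\alpha,\nu.$$
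The exponent $3j$ does not depend on $\alpha$ or $\nu$.

The operator $\mathcal L=\langle G\rangle^{-2}(1-iG\cdot\nabla_\sigma)$ satisfies $\mathcal Le^{iR}=e^{iR}$. By the first bound, its coefficients and all their $\sigma$-derivatives are $O(\langle G\rangle^{-1})$. Integrating by parts $\nu$ times and using (6), we get
$$|Db|\lesssim\int\langle Z\rangle^{3j}\langle U\rangle^{-\nu}\langle G\rangle^{-\nu}\,d\sigma\lesssim\int\langle Z\rangle^{3j-\nu}\,d\sigma\lesssim\langle v\rangle^{3j+N-\nu}$$
for all large $\nu$, the integrals being taken over the support. So $b$ is an amplitude. ∎

## 4. Proof of Theorem 1

### Step 1. FIOs map superpositions to superpositions

We claim that, under the clean intersection hypothesis,
$$F\,W^r(\Sigma)\subset W^{r+(m-n)/2}(\rho).\tag{7}$$

Apply (2) to a function (3) on $\mathbb R^m$ with $M=\Sigma$. The result is $\hbar^{r+(m-n)/2}J$, where $J$ is as in Lemma 2, with $s=(y,\theta,\mu)$, amplitude $Aa$, and
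$$u=y-q(\mu),\qquad\Phi=f(x,y,\theta)+S(\mu)+p(\mu)\cdot u.$$

Since $dS=p\cdot dq$, we have $\Phi_\mu=(\partial_\mu p)\cdot u$. So the equation $\Phi_\mu=0$ and its linearization follow from $u=0$ and its linearization. The remaining equations in $g=0$ are
$$f_\theta=0,\qquad (y,-f_y)=(q(\mu),p(\mu)).$$
The first is regular and cuts out an open subset of $\Gamma\times\Sigma$. The second says that the $T^*Y$ component of the point of $\Gamma$ equals the point of $\Sigma$.

Thus $g^{-1}(0)$ is identified with an open subset of $C$, and $\ker dg$ with $T\Gamma\cap T(T^*X\times\Sigma)$. The hypothesis of Lemma 2 is therefore exactly cleanness. The map $(x,\Phi_x)=(x,f_x)$ is $\rho$, and (7) follows.

In particular, an FIO of order zero associated with a canonical transformation $\kappa$ maps $W^r(\Sigma)$ into $W^r(\kappa(\Sigma))$. Indeed, the intersection is then transverse and $\rho$ is a diffeomorphism onto $\kappa(\Sigma)$.

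### Step 2. Isotropic functions are the superpositions

We claim that, for every isotropic submanifold $\Sigma\subset T^*\mathbb R^n$,
$$I^r(\mathbb R^n,\Sigma)=W^r(\Sigma).\tag{8}$$

A model function may be cut off in $x''$ with negligible error. It then lies in $W^r(\Sigma_0)$, by Lemma 2 with $N=0$, $\Phi=0$ and $u=x''$. Step 1 now gives $I^r\subset W^r$.

For the converse, first take $\Sigma=\Sigma_0$. Then $q=(\mu,0)$, $p=0$, and $S$ is constant. The substitution $\mu=x'-\varepsilon v'$ turns (3) into
$$e^{iS/\hbar}\hbar^r\varphi(x',x''/\varepsilon,\varepsilon),\qquad\varphi(x',w,\varepsilon)=\int a\big(x'-\varepsilon v',(v',w),\varepsilon\big)\,dv'.\tag{9}$$
After a cutoff in $x'$, again with negligible error, $\varphi$ is an amplitude. So (9) is $e^{iS/\hbar}$ times a model function.

Now let $\Psi$ be a function (3) over a general $\Sigma$. By a partition of unity in $\mu$, we may assume that its centres lie close to one point. Choose $\kappa$ by (D), and $T,T'$ by (E). Then $\Psi=T(T'\Psi)$ modulo a negligible function. By Step 1, $T'\Psi\in W^r(\Sigma_0)$, so $T'\Psi$ is a sum of functions (9). Hence $\Psi\in I^r$, which proves (8).

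Together, (7) and (8) prove part (a).

### Step 3. Integration over the fibres

Suppose that $\rho$ has constant rank. By a partition of unity, each term of $F\Upsilon$ has its amplitude $b$ supported in a coordinate box of $C$ in which
$$\rho(\mu,t)=\lambda(\mu),\qquad t\in\mathbb R^d,$$
where $\lambda$ is an embedding onto a sheet $\Sigma'$ of $\Gamma(\Sigma)$. The identity $dS=p\cdot dq$ shows that $S$ is independent of $t$ and that $\Sigma'$ is isotropic.

Hence $t$ occurs in (3) only in the amplitude, and $\int b\,dt$ is again an amplitude. Since $\varepsilon^{-\dim C}=\hbar^{-d/2}\varepsilon^{-\dim\Sigma'}$, the term belongs to
$$W^{r+(m-n-d)/2}(\Sigma')=I^{r+(m-n-d)/2}(X,\Sigma').$$

It remains to compare $d$ and $e$. The excess is the codimension of $T\Gamma+T(T^*X\times\Sigma)$, so it is the dimension of the symplectic orthogonal of that sum. Thus, at every point of a clean intersection,
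$$e=\dim\big(T\Gamma\cap(0\times(T\Sigma)^\omega)\big),\qquad\ker d\rho=T\Gamma\cap(0\times T\Sigma).$$
Since $T\Sigma\subset(T\Sigma)^\omega$, we have $\dim\ker d\rho\le e$. Equality holds everywhere if $e=0$ or $\Sigma$ is Lagrangian, so the rank is constant in those cases. This completes the proof of Theorem 1. ∎

## 5. Integral representations

The other main result of [2], Theorem 1.2 there, was not needed above. It also follows quickly. We state it in the coordinate form of [2, §2.2].

Let $f(x,s)$, with $s=(t,u)\in\mathbb R^{N-l}\times\mathbb R^l$, be a nondegenerate phase whose critical set $C_f=\{f_s=0\}$ is transverse to $\{u=0\}$. Suppose that $(x,s)\mapsto(x,f_x)$ maps $C_f\cap\{u=0\}$ diffeomorphically onto $\Sigma$. Below, $\chi(u)$ denotes a cutoff with small support, equal to $1$ near $0$.

**Theorem 3.** *For every amplitude $a$, the function*
$$\hbar^{r-N/2}\int e^{if(x,t,u)/\hbar}\,a(x,t,u/\varepsilon,\varepsilon)\,\chi(u)\,dt\,du\tag{10}$$
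*belongs to $I^r(X,\Sigma)$. Conversely, microlocally near any point of $\Sigma$, every $\Upsilon\in I^r(X,\Sigma)$ is a finite sum of integrals (10), with the given phase $f$ up to additive constants.*

*Proof.* By transversality, $0$ is a regular value of $(u,f_s)$. The first assertion is therefore Lemma 2 combined with (8).

For the converse, fix $z_0\in C_f\cap\{u=0\}$. Choose a linear map $\tau(x,t)\in\mathbb R^{n-l}$ that is a chart on $C_f\cap\{u=0\}$ near $z_0$, and put $\psi=(\tau,u)$. Then $(f_s,\psi)$ has invertible differential at $z_0$. Consider the phase
$$f(x,s)+\eta\cdot(\psi(x,s)-y),$$
with fibre variables $(s,\eta)$. Its critical equations are
$$f_s+\eta\cdot\psi_s=0,\qquad\psi=y.$$
Their Jacobian in $(x,s)$ is invertible at $z_0$. So the phase is nondegenerate, and $(y,\eta)$ are coordinates on its critical set near $(\psi(z_0),0)$. It therefore generates a canonical transformation $\kappa$. Setting $\eta=0$ gives $\kappa(\psi(z),0)=(x,f_x(z))$ for $z\in C_f$, so $\kappa$ locally takes $\Sigma_0$ onto $\Sigma$.

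Let $T$ be the FIO with this phase and with amplitude $(2\pi)^{-n}\chi_1(x,t)\chi(u)\chi_2(y,\eta)$, where the cutoffs equal $1$ near the base point. Then
$$T\Psi(x)=\hbar^{-N/2}\int e^{if/\hbar}\,\chi_1(x,t)\chi(u)\,(Q\Psi)(\tau(x,t),u)\,dt\,du,$$
where $Q$ is the pseudodifferential operator with right symbol $\chi_2$, an FIO associated with the identity.

By (E), $\Upsilon=TT'\Upsilon$ microlocally near the point in question. By (7) and (8), $QT'\Upsilon$ is a sum of functions (9). Substituting these in the last formula gives (10), with $a(x,t,w,\varepsilon)=\chi_1(x,t)\varphi(\tau(x,t),w,\varepsilon)$. ∎

**Remark on constants.** In Step 1 the new action is $\Phi|_C=f+S$, so actions add. Suppose that phases are normalized by fixed primitives of the canonical one-forms, as in [2, §2.5]. Then $F\Upsilon$ is normalized by the sum of the primitives on $\Gamma$ and $\Sigma$. By Step 3, this sum is locally constant on the fibres of $\rho$.

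In Theorem 3, the actions of $T$ and $T'$ are opposite. If $\Upsilon$ and $f$ have the same normalization, then $QT'\Upsilon$ has action zero, and a single integral (10) suffices.

## 6. The rank premise and the order

Take $X=\mathbb R$, $Y=\mathbb R^2$ and $\Sigma=\{y_2=0,\ \eta=0\}$. Let
$$\Upsilon(y)=\beta(y_1)e^{-y_2^2/2\hbar}\in I^0(Y,\Sigma),\qquad\beta\in C_c^\infty(\mathbb R),\quad\beta(0)=1.$$
For an integer $j\ge1$, let $F$ be the operator (2) with $N=0$, with phase $f=y_2(x-y_1^j)$, and with $A=1$ on a large ball. Its canonical relation is parametrized by $(x,y_1,y_2)$, with
$$\xi=y_2,\qquad\eta=(jy_1^{j-1}y_2,\ y_1^j-x).$$

The intersection $C$ is the curve $y_2=0$, $x=y_1^j$. The linearized equations reduce to $dy_2=0$ and $d(x-y_1^j)=0$, which define its tangent line. So the intersection is clean, with $e=1$, and (1) predicts $F\Upsilon\in I^0(\mathbb R,\Gamma(\Sigma))$.

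With $t=y_1$ as the coordinate on $C$, we have $\rho(t)=(t^j,0)$. Integrating in $y_2$ gives, for $x$ near $0$ and up to a negligible error,
$$F\Upsilon(x)=\sqrt{2\pi}\int\beta(t)\,e^{-(x-t^j)^2/2\hbar}\,dt .$$

**The case $j=1$.** The rank is constant and $d=0<e$. We have $F\Upsilon=2\pi\hbar^{1/2}\beta+O(\hbar^{3/2})$. So the order $1/2$ given by Theorem 1(b) is attained, and the order in (1) is not sharp.

This case also exposes a gap in [2, §3.2]. That argument freezes the excess variable, here $y_1$, and asserts that the resulting isotropics coincide. Here they are the distinct points $(y_1,0)$.

**The case $j=2$.** The set $\Gamma(\Sigma)$ is a closed half-line, so cleanness does not make it a submanifold.

**The case $j=3$.** The map $\rho$ is a homeomorphism onto the zero section of $T^*\mathbb R$, so the right side of (1) is well defined. The substitution $t=\hbar^{1/6}t'$ gives
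$$F\Upsilon(0)\sim K\hbar^{1/6},\qquad K>0.$$
By (8) and (9), an element of $I^0$ of the zero section has, at $x=0$, the value
$$\sum_l a_le^{i\gamma_l/\hbar}+O(\hbar^{1/2}),$$
where the sum is finite and the $\gamma_l$ are distinct real numbers. The mean square of this sum in the variable $1/\hbar$ is $\sum|a_l|^2$. So if the value tends to $0$, every $a_l$ vanishes and the value is $O(\hbar^{1/2})$.

Hence $F\Upsilon\notin I^0(\mathbb R,\Gamma(\Sigma))$. The rank premise of Theorem 1(b) cannot be omitted, even when $\rho$ is proper and injective with image an embedded Lagrangian.
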